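\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{microtype}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MaxCSP}{\textnormal{Max-2-CSP}}
\newcommand{\MaxSol}{\textnormal{Max-Sol}}
\newcommand{\GapCSP}{\textnormal{Gap-CSP}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\SR}{SReach}
\DeclareMathOperator{\WR}{WReach}
\DeclareMathOperator{\EX}{E}

\title{Approximation Schemes for CSPs Require\\ Fractional Treewidth-Fragility}
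\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask on which classes of constraint graphs maximum constraint satisfaction problems (CSPs) admit a polynomial-time approximation scheme (PTAS). Romero, Wrochna, and \v{Z}ivn\'y gave a PTAS on every fractionally-treewidth-fragile class, and Mezei, Wrochna, and \v{Z}ivn\'y extended it to problems with crisp constraints. Both works conjecture that no other class has one.

We prove both conjectures under a quantitative, non-uniform form of the Parameterised Inapproximability Hypothesis (PIH): the gap version of binary CSP with $t$ constraints over a large alphabet of size $N$ needs circuits of size $N^{t^{\Omega(1)}}$. The class of graphs is arbitrary, and hardness holds already for binary constraints and with perfect completeness. PIH is necessary for this classification. We show that it is also sufficient for recursively enumerable classes of unbounded expansion, and that it makes bounded degeneracy the exact condition for a constant-factor approximation on recursively enumerable classes. No form of the Exponential Time Hypothesis is used.

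The proof combines a percolation lemma valid in all graphs of large minimum degree with an unconditional structure theorem. The latter shows that every class that is not fractionally-treewidth-fragile supports a form of fault-tolerant routing.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \MaxCSP{} consists of a graph, an alphabet, and a table of non-negative values for each edge. The task is to label the vertices so that the total value of the edges is as large as possible. For a class of graphs $\cG$, let $\MaxCSP_\cG$ be the problem restricted to graphs from $\cG$; the alphabet and the tables remain part of the input. Exact solvability has long been understood. Grohe, Schwentick, and Segoufin~\cite{GSS} proved that for a recursively enumerable class $\cG$ the problem is solvable in polynomial time if and only if $\cG$ has bounded treewidth, unless $\mathrm{FPT}=\mathrm{W}[1]$.

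Polynomial-time approximation schemes (PTASes) exist on many more classes. Baker's technique~\cite{Baker} deletes a small part of a planar graph so that what remains has bounded treewidth. Dvo\v{r}\'ak~\cite{Dvorak} isolated the property that this uses. A class is \emph{fractionally-treewidth-fragile} if, for every $\eps>0$, each of its graphs can be brought to bounded treewidth by deleting a random set that contains each vertex with probability at most $\eps$. Romero, Wrochna, and \v{Z}ivn\'y~\cite{RWZ} showed that the Sherali--Adams hierarchy is a PTAS for Max-CSPs on all such classes. Mezei, Wrochna, and \v{Z}ivn\'y~\cite{MWZ} did the same for the more general problem $\MaxSol_\cG$, which allows crisp constraints of the kind found in Maximum Independent Set.

Both papers conjecture that their problem has no PTAS on any other class. In other words, deleting to bounded treewidth should be the only reason for a class of constraint graphs to admit a PTAS. In this paper we prove these conjectures, under a hardness hypothesis stated below.

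The difficulty is that the graphs are not ours to choose. The proof of~\cite{GSS} places a hard instance on a grid minor, but an approximate solution can afford to cut such a minor apart. We need an embedding that survives the loss of a constant fraction of the edges. It must exist in an arbitrary sequence of expanders, in an arbitrary sequence of cubic graphs of growing girth, and in classes of unbounded degree where fragility fails only for very uneven weights.

\subsection{Related work}

Grohe~\cite{Grohe} extended the classification of~\cite{GSS} to classes of relational structures, and Marx~\cite{Marx} made it quantitative using multicommodity flows. These reductions do not preserve a constant gap. For approximation, lower bounds were obtained on particular families, such as complete graphs~\cite{DM} and tournaments~\cite{RWZ}. See DeHaan and Lee~\cite{DL} for a recent account, and for further PTASes when the alphabet is bounded. We know of no earlier lower bound that applies to every family of expanders, or to every class of unbounded average degree.

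The Parameterised Inapproximability Hypothesis was formulated by Lokshtanov, Ramanujan, Saurabh, and Zehavi~\cite{LRSZ}. Guruswami, Lin, Ren, Sun, and Wu derived it from the Exponential Time Hypothesis (ETH)~\cite{GLRSW1}, later with an almost linear exponent~\cite{GLRSW2}. A refutation of ETH was announced in 2026; see~\cite{MIT,KPSXZ} for accounts. It saves logarithmic factors in the exponent and leaves $\mathrm{FPT}\neq\mathrm{W}[1]$ open~\cite{KPSXZ}. We therefore avoid ETH and Gap-ETH, and more generally any assumption that an exponent is linear.

Several of our tools have precedents. Dinur and Manurangsi~\cite{DM} let each vertex of a complete graph hold a random part of an assignment and let the edges test agreement. Bafna, Minzer, and Vyas~\cite{BMV} showed that a fault-tolerant routing protocol on a graph lets one move a gap instance onto that graph. Efficient protocols tolerating a constant fraction of faults are known on specially constructed networks~\cite{BMV,BM}. Counting how sampled vertices or edges merge components appears in the work of Karger, Klein, and Tarjan~\cite{KKT} and of Censor-Hillel, Ghaffari, and Kuhn~\cite{CGK}.

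\subsection{Our results}

For $\beta>0$, the input of $\GapCSP_\beta$ is a list of $t$ binary constraints over an alphabet of size $N$, where scopes may repeat. One must distinguish satisfiable instances from instances in which every assignment satisfies at most $(1-\beta)t$ constraints. We always take $N$ to be a power of two.

\begin{hypothesis}[PIH~\cite{LRSZ}]\label{hyp:pih}
For some $\beta>0$, no algorithm solves $\GapCSP_\beta$ in time $f(t)\cdot N^{O(1)}$ with $f$ computable.
\end{hypothesis}

If PIH fails, then the conjecture for \MaxCSP{} is false (Proposition~\ref{prop:necessary}). So any assumption that yields the classification must imply PIH. We use the following strengthening, which asks the exponent to grow like some power of $t$.

\begin{hypothesis}[polynomial PIH]\label{hyp:poly}
There are $\beta,c\in(0,1)$ such that for every sufficiently large $t$, and every $N$ sufficiently large in terms of $t$, no Boolean circuit of size at most $N^{t^c}$ solves $\GapCSP_\beta$ on instances with $t$ constraints and alphabet size $N$.
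\end{hypothesis}

Exhaustive search takes time $N^{O(t)}$, whereas $c$ may be arbitrarily small. The hypothesis is thus unaffected by logarithmic savings in the exponent, and even by savings of a fixed power of $t$. For comparison, the same lower bound for a constant alphabet amounts, by the PCP theorem, to saying that 3-SAT needs circuits of size $2^{n^{\Omega(1)}}$. Hypothesis~\ref{hyp:poly} also follows from a circuit version of the Strongish Planted Clique Hypothesis of Manurangsi, Rubinstein, and Schramm~\cite{MRS}; see Proposition~\ref{prop:planted}.

\subsection*{Approximation schemes}

Our main result is the conjectured classification.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:poly}. For every class of graphs $\cG$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\cG$ is fractionally-treewidth-fragile;
\item[(2)] $\MaxSol_\cG$ admits a PTAS;
\item[(3)] $\MaxCSP_\cG$ admits a PTAS.
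\end{enumerate}
Moreover, if (1) fails, then there is $\eta>0$ with the following property. No polynomial-time algorithm, given an edge-weighted binary CSP on a graph from $\cG$, distinguishes satisfiable instances from instances in which every assignment violates more than an $\eta$-fraction of the weight.
\end{theorem}

The implication from (1) to (2) is the theorem of~\cite{MWZ}, and (2) trivially implies (3). Our contribution is that (3) implies (1). The class need not be closed under subgraphs or be recursively enumerable. The lower bound persists if the running time may be multiplied by an arbitrary function of the weighted graph.

\subsection*{Constant-factor approximation}

For denser classes the necessary assumption is also sufficient.

\begin{theorem}\label{thm:pih}
Assume PIH, and let $\cG$ be a recursively enumerable class of graphs. Then $\MaxCSP_\cG$ has a polynomial-time constant-factor approximation if and only if $\cG$ has bounded degeneracy. If $\cG$ has unbounded expansion, then $\MaxCSP_\cG$ has no PTAS.
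\end{theorem}

Together with~\cite{GSS}, the two theorems give the following picture for recursively enumerable classes under Hypothesis~\ref{hyp:poly}.
\begin{center}
\begin{tabular}{l|l}
$\MaxCSP_\cG$ has & if and only if $\cG$ \\ \hline
an exact polynomial-time algorithm & has bounded treewidth\\
a PTAS & is fractionally-treewidth-fragile\\
a constant-factor approximation & has bounded degeneracy
\end{tabular}
\end{center}

We leave two questions open. The first is whether PIH alone gives Theorem~\ref{thm:main}. The second is the broader question of~\cite{RWZ} on pliability, where one restricts the whole left-hand side structure and not only its graph.

\subsection*{Proof idea}

In our reduction each vertex of $G$ checks a few constraints of a hard instance. The values of the variables are encoded by an error-correcting code, and each symbol is also stored on a sparse random set of vertices. Edges test that stored symbols agree. A percolation lemma shows that if the satisfied edges leave a dense graph of connections, then many vertices are forced to agree with each other, and together they satisfy most of the hard instance.

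Consequently, on a class with a PTAS, every system of connections can be almost entirely destroyed by deleting a small fraction of the edges. We call such classes \emph{brittle}. The second half of the paper is purely combinatorial and shows that brittle classes are fractionally-treewidth-fragile. Among vertices of comparable weight, brittleness lowers the growth rate of balls until they can be cut out cheaply. Short paths through much lighter vertices either come in large disjoint families, which brittleness also controls, or are cheap to cut. Combining these facts gives an elimination order of bounded width.

\paragraph*{Paper organisation}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:dense} presents the percolation lemma and the basic reduction, and proves Theorem~\ref{thm:pih}. Section~\ref{sec:brittle} shows that a PTAS forces brittleness. Section~\ref{sec:fragile} proves the structure theorem and Theorem~\ref{thm:main}. A standard lemma on circuits and the two propositions on the hypotheses are proved in the appendices.

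\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. A \emph{$p$-random} subset contains each element independently with probability $p$.

\paragraph*{Graphs}
Graphs are finite and simple. For a subgraph $H$ of $G$ and $S\subseteq V(G)$, we write $H[S]$ for $H[S\cap V(H)]$. The graph $Y\cap Y'$ consists of the common vertices and edges of $Y$ and $Y'$. A graph is \emph{$d$-degenerate} if each non-empty subgraph has a vertex of degree at most $d$. Such a graph has an orientation with out-degrees at most $d$.

\begin{lemma}\label{lem:bip}
Let $\Lambda$ be a positive integer. A graph that is not $2\Lambda$-degenerate has a non-empty bipartite subgraph $Y$ with a side $U$ such that $|U|\geq|V(Y)|/2$ and all vertices of $U$ have degree exactly $\Lambda$. In particular, $Y$ is $\Lambda$-degenerate and $|E(Y)|\geq\Lambda|V(Y)|/2$.
\end{lemma}
\begin{proof}
Take a subgraph of minimum degree above $2\Lambda$ and a maximum cut in it. Every vertex has at least $\Lambda$ edges in the cut. Keep $\Lambda$ of them at each vertex of the larger side.
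\end{proof}

An \emph{$r$-subdivision} of a graph is obtained by replacing its edges with internally disjoint paths of length at most $r$. A class $\cG$ has \emph{bounded expansion} if for every $r$ there is $d_r$ such that $J$ is $d_r$-degenerate whenever an $r$-subdivision of $J$ is a subgraph of a graph in $\cG$.

Let $\prec$ be a linear order on the vertices of a graph. For a vertex $x$, let $\WR_r(x)$ be the set of $u\prec x$ joined to $x$ by a path of length at most $r$ whose inner vertices all come after $u$. Define $\SR_r(x)$ in the same way, but require the inner vertices to come after $x$. We use two standard facts.
\begin{enumerate}
\item[(F1)] If $\cG$ has bounded expansion, then for every $r$ there is a positive integer $b_r$ such that each $G\in\cG$ has an order with $|\WR_r(x)|\leq b_r$ for all $x$~\cite{Zhu,NO}.
\item[(F2)] If $G$ has an order with $|\SR_\infty(x)|\leq k$ for all $x$, then $\tw(G)\leq k$. This is the description of treewidth by elimination orders; see~\cite{Bodlaender}.
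\end{enumerate}

\begin{definition}[\cite{Dvorak}]
A class $\cG$ is \emph{fractionally-treewidth-fragile} if for every $\eps>0$ there is $k$ such that each $G\in\cG$ has a random set $X\subseteq V(G)$ with $\tw(G-X)\leq k$ always and $\Pr[v\in X]\leq\eps$ for all $v$.
\end{definition}

A \emph{weighting} of $G$ is a function $w\colon V(G)\to\QQ_{>0}$ of total weight $1$. By the minimax theorem and continuity, the random set above exists provided that for every weighting $w$ some set $X$ satisfies $w(X)\leq\eps$ and $\tw(G-X)\leq k$.

\paragraph*{Constraint satisfaction}
An instance of $\MaxCSP_\cG$ consists of $G\in\cG$ and functions $f_{uv}\colon[N]^2\to\QQ_{\geq0}$ for $uv\in E(G)$. The objective is the maximum of $\sum_{uv}f_{uv}(h(u),h(v))$ over $h\colon V(G)\to[N]$. As in~\cite{RWZ,MWZ}, a PTAS only has to approximate this number, which makes lower bounds stronger.

In $\MaxSol_\cG$, constraints of any arity are allowed, and $G$ is the Gaifman graph of the instance. They take values in $\QQ_{\geq0}\cup\{-\infty\}$, and there is a label $\bot$ such that changing labels to $\bot$ never turns a finite value into $-\infty$. This contains $\MaxCSP_\cG$: in the notation of~\cite{MWZ}, use one binary symbol for each edge.

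\begin{theorem}[{\cite[Theorem~1.2]{MWZ}}]\label{thm:mwz}
If $\cG$ is fractionally-treewidth-fragile, then $\MaxSol_\cG$ admits a PTAS.
\end{theorem}

A \emph{CSP on $G$} has one binary relation over $[N]$ for each edge of $G$. For edge weights $\omega\colon E(G)\to\QQ_{\geq0}$ and a subgraph $H$, let $\omega(H)$ be the total weight of $E(H)$.

\begin{definition}\label{def:easy}
A class $\cG$ is \emph{$\eta$-easy} if there is a constant $a$ such that, for each fixed $G\in\cG$ and $\omega$, some algorithm running in time $O(N^a)$ distinguishes satisfiable CSPs on $G$ from those in which every assignment satisfies edges of total weight less than $(1-\eta)\omega(G)$.
\end{definition}

If $\MaxCSP_\cG$ admits a PTAS, then $\cG$ is $\eta$-easy for every $\eta>0$.

\section{Hardness on classes of unbounded expansion}\label{sec:dense}

\subsection{Closures and linking}

Throughout, one should think of a subgraph $H$ of $G$ as the set of edges satisfied by some assignment. We first describe which pairs of vertices can still communicate in $H$, using a prescribed route and a sparse random set of helpers.

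\begin{definition}
A \emph{routing} $P$ in $G$ assigns a possibly empty set $P(xy)\subseteq V(G)$ to each unordered pair of distinct vertices. Its \emph{congestion} is the largest number of pairs whose sets contain a common vertex.

Let $H$ be a subgraph of $G$, let $\Lambda\geq2$ be an integer, and let $T$ be a $(1/\Lambda)$-random subset of $V(G)$. We say that $T$ \emph{realises} a pair $xy$ if $x$ and $y$ are connected in $H[\{x,y\}\cup P(xy)\cup T]$. The \emph{closure} $\cl_\Lambda(H,P)$ is the graph on $V(H)$ whose edges are the pairs realised with probability at least $1-1/\Lambda$. We write $\cl_\Lambda(H)$ when all sets $P(xy)$ are empty.
\end{definition}

Let $H^{r,M}$ be the graph on $V(H)$ in which two vertices are adjacent if they are adjacent in $H$ or are joined in $H$ by $M$ internally disjoint paths of length at most $r$. Both $H^{r,M}$ and $\cl_\Lambda(H,P)$ can only shrink when $H$ shrinks.

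\begin{observation}\label{obs:closure}
\leavevmode
\begin{enumerate}
\item[(a)] If $M\geq\Lambda^r$, then $H^{r,M}\subseteq\cl_\Lambda(H)$.
\item[(b)] If $\Lambda^*\geq\ell\Lambda$ and $\cl_{\Lambda^*}(H)$ has an $x$--$y$ path of length at most $\ell$ with all inner vertices in $P(xy)$, then $xy$ is an edge of $\cl_\Lambda(H,P)$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), the probability that none of the $M$ interiors lies in $T$ is at most $(1-\Lambda^{1-r})^M\leq e^{-\Lambda}\leq1/\Lambda$. Part (b) is a union bound over the edges of the path.
\end{proof}

Now fix $G$, a routing $P$, and integers $t\geq2$ and $\Lambda\geq\max(t,100)$. Put $p=1/t$. Let $A,B,T$ be independent subsets of $V(G)$, where $A$ and $B$ are $p$-random and $T$ is $(1/\Lambda)$-random. Let $Z=A\cup B$. For $W\subseteq V(G)$, define the random set
\[
S(W)=W\cup Z\cup T\cup\bigcup\{P(yz)\mid y\in W\cup Z,\ z\in Z,\ y\neq z\}.
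\]
It grows with $W$.

\begin{definition}
Two vertices $x,y$ of $H$ are \emph{linked} in $H$ if they are connected in $H[S(\{x,y\})]$ with probability at least $1/2$.
\end{definition}

The next lemma says that a dense closure contains large pairwise linked sets. It assumes no expansion. Its proof rests on the fact that components cannot be merged more often than they are created.

\begin{lemma}\label{lem:link}
Let $J$ be a subgraph of $\cl_\Lambda(H,P)$ of minimum degree at least $d$, where $0<d\leq\Lambda$. Then all but at most $8000\,t\,|V(J)|/d$ vertices $v$ of $J$ have the following property: every set $O$ of at least $5t$ neighbours of $v$ in $J$ contains at least $|O|/2$ vertices that are pairwise linked in $H$.
\end{lemma}
\begin{proof}
Let $J_T$ be the spanning subgraph of $J$ formed by the edges that $T$ realises. Call $v\in V(J)$ \emph{split} by $(A,B,T)$ if two of its $J_T$-neighbours in $A$ lie in different components of $J_T[Z\setminus\{v\}]$. This event is independent of whether $v$ belongs to $A$ or $B$.

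Start from $J_T[A]$ and add the vertices of $(B\setminus A)\cap V(J)$ one at a time. The number of components meeting $A$ never increases, and it decreases whenever a split vertex is added. Hence the number of split vertices in $B\setminus A$ is at most the number of components of $J_T[A]$. That number is at most
\[
\sum_{v\in A\cap V(J)}\frac1{1+\deg_{J_T[A]}(v)}.
\]
Given $T$, the expected contribution of a vertex $v$ to this sum is at most $\min\{p,\,1/(1+\deg_{J_T}(v))\}$, because $\EX[1/(1+\mathrm{Bin}(n,p))]\leq1/(p(n+1))$. By Markov's inequality, $\deg_{J_T}(v)<d/2$ has probability at most $2/\Lambda$. Therefore
\[
p(1-p)\sum_{v\in V(J)}\Pr[v\text{ is split}]\leq\Big(\frac{2p}\Lambda+\frac2d\Big)|V(J)|\leq\frac4d\,|V(J)|.
\]
The sum on the left is thus at most $8t|V(J)|/d$. So all but at most $8000\,t|V(J)|/d$ vertices are split with probability at most $1/1000$.

Fix such a vertex $v$ and a set $O$ as in the statement. Let $z$ be the first vertex of $O\cap A$ in some fixed order, and let $u\in O$ be uniform and independent of $(A,B,T)$. We bound three bad events.
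\begin{itemize}
\item The set $O\cap A$ is empty with probability at most $e^{-5}$.
\item One of $vu,vz$ is missing from $J_T$ with probability at most $2/\Lambda\leq1/50$.
\item By Cauchy--Schwarz, $v$ is split by $(A\cup\{u\},B,T)$ with probability
\[
\frac1{|O|}\sum_{u\in O}\Pr[v\text{ is split}\mid u\in A]
=\frac{\EX\big[\mathbf 1_{v\text{ is split}}\cdot|O\cap A|\big]}{p|O|}
\leq\sqrt{\frac{1+1/(p|O|)}{1000}}<\frac1{25}.
\]
\end{itemize}
These probabilities add up to less than $1/8$. If none of the events occurs, then $u$ and $z$ are connected in $J_T[Z\cup\{u\}]$, and hence in $H[S(\{u\})]$. By Markov's inequality, for at least half of the vertices $u\in O$ this connection exists with probability at least $3/4$. Any two of them are simultaneously connected to $z$ with probability at least $1/2$, so they are linked.
\end{proof}

\subsection{Reduction}

Keep $G,P,t,\Lambda$ fixed, and fix $\beta\in(0,1)$. A \emph{$g$-allocation} $\chi$ gives each vertex $v$ a set $\chi(v)\subseteq[t]$ of size at most $g$. These are the indices of the constraints that $v$ will check.

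\begin{definition}
A \emph{decoding set} in $H$ is a set $O$ of at least two pairwise linked vertices such that $|\bigcup_{v\in O}\chi(v)|>(1-\beta)t$.
\end{definition}

A decoding set in $H$ remains one in every larger subgraph of $G$.

\begin{lemma}\label{lem:reduction}
Let $P$ have congestion at most $C$, and let $\chi$ be a $g$-allocation with $g\geq1$. From an instance $I$ with $t$ binary constraints and alphabet size $2^m$, one can construct a CSP $I'$ on $G$ with alphabet size $2^{m'}$, where $m'=32g(1+C/t)\,m+O(1)$, such that:
\begin{enumerate}
\item[(i)] if $I$ is satisfiable, then so is $I'$;
\item[(ii)] if the edges satisfied by some assignment to $I'$ form a subgraph with a decoding set, then some assignment satisfies more than $(1-\beta)t$ constraints of $I$.
\end{enumerate}
The construction takes time $O(2^{bm'})$ for an absolute constant $b$. The constants hidden by $O(\cdot)$ depend only on $G,P,t,\Lambda,g,\chi$ and are computable from them.
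\end{lemma}
\begin{proof}
All probabilities above are rational. So there is a list of $2\kappa$ outcomes $(A,B,T)$, with repetitions, whose uniformly random entry has exactly the right distribution. Let $S_j(W)$ be the value of $S(W)$ for the $j$th entry.

Encode the $2^m$ labels of $I$ injectively by a Reed--Solomon code of length $2\kappa$ and dimension $\kappa$ over a field of size $2^{m/\kappa+O(1)}$. Distinct codewords agree in fewer than $\kappa$ positions.

We may assume that $I$ has at most $2t$ variables. For a variable $i$, let $W_i$ be the set of vertices $v$ such that $i$ occurs in a constraint with index in $\chi(v)$. A label of $v$ in $I'$ stores one field element for each pair $(i,j)$ with $v\in S_j(W_i)$. In particular, if $v\in W_i$, it stores all $2\kappa$ elements for $i$. The label is \emph{legal} if, for each $i$ with $v\in W_i$, these elements encode a label of $I$, and the encoded labels satisfy the constraints indexed by $\chi(v)$. An edge of $G$ is satisfied if both of its labels are legal and agree on every pair $(i,j)$ that both store.

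Each vertex lies in at most $2g$ of the sets $W_i$, and it lies in $Z$ with probability at most $2p$. So for every $v$,
\[
\sum_i\Pr[v\in S(W_i)]\leq2g+2t\Big(2p+\frac1\Lambda\Big)+C\big(2t\cdot4p^2+4g\cdot2p\big)\leq16g\Big(1+\frac Ct\Big).
\]
A label therefore stores at most $2\kappa\cdot16g(1+C/t)$ field elements. Padding with unused bits gives the stated value of $m'$, and the time bound is clear.

For (i), store everywhere the symbols of the encoding of a satisfying assignment. For (ii), let $H$ be the subgraph of satisfied edges and let $O$ be a decoding set. No vertex of $O$ is isolated in $H$, so all of them have legal labels. Let $x,y\in O\cap W_i$. For at least $\kappa$ indices $j$, they are connected in $H[S_j(W_i)]$. All vertices on a connecting path store the same element for $(i,j)$. Hence the codewords of $x$ and $y$ for $i$ are equal. The vertices of $O$ thus define a consistent partial assignment to $I$, and it satisfies every constraint indexed by $\bigcup_{v\in O}\chi(v)$.
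\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pih}]
The edges of a $d$-degenerate graph can be split efficiently into $d$ forests. Solving each forest exactly and keeping the best solution gives a $d$-approximation.

For hardness, suppose that for some $r$ the graphs in $\cG$ contain $r$-subdivisions of graphs of unbounded degeneracy. Take $\beta$ from PIH, fix a rational $\sigma\in(0,1)$, and choose $g$ with $(1-\beta)^g\leq\sigma/16$. Given $t$, let $\Lambda$ be sufficiently large in terms of $t$ and $\sigma$. By Lemma~\ref{lem:bip}, some $G\in\cG$ contains an $r$-subdivision of a bipartite graph $Y$ with a side $U$ as in that lemma. For $xy\in E(Y)$, let $P(xy)$ be the interior of the path replacing $xy$, and let all other sets be empty. The congestion is at most $1$.

Let each $\chi(v)$ consist of $g$ independent uniform indices. Call $v\in U$ \emph{bad} if some set of at least $\beta t$ indices is avoided by $\chi(u)$ for at least $\sigma\Lambda/8$ neighbours $u$ of $v$ in $Y$. By the Chernoff bound this has probability at most $2^te^{-\sigma\Lambda/48}$. So we can fix $\chi$ with at most $\sigma|U|/8$ bad vertices.

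We claim that every subgraph $H$ containing at least a $\sigma$-fraction of the $\Lambda|U|$ paths has a decoding set. The corresponding edges of $Y$ lie in $\cl_\Lambda(H,P)$. From the graph they form, repeatedly delete vertices of degree below $d=\sigma\Lambda/4$. This loses at most $d|V(Y)|\leq\sigma\Lambda|U|/2$ edges. We obtain a graph $J$ of minimum degree at least $d$ with at least $\sigma\Lambda|U|/2$ edges, and hence with at least $\sigma|U|/2$ vertices in $U$. For large $\Lambda$ we have $d\geq5t$, and at most $\sigma|U|/4$ vertices are exceptional in Lemma~\ref{lem:link}. So some $v\in U$ is not bad and has at least $\sigma\Lambda/8$ pairwise linked neighbours. They form a decoding set.

The graph $G$, the subdivision and $\chi$ can be found by exhaustive search in time computable from $t$. Lemma~\ref{lem:reduction} gives $m'\leq64gm+O(1)$, where $g$ does not depend on $t$. We therefore have a reduction from $\GapCSP_\beta$ that runs in time $f(t)N^{O(1)}$. Give weight $1$ to the edges of the subdivision and weight $0$ to all others. Satisfiable instances remain satisfiable. In the other case, no assignment satisfies all edges of a $\sigma$-fraction of the paths.

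If $\cG$ has unbounded degeneracy, take $r=1$ and $\sigma$ arbitrarily small. This excludes every constant ratio. If $\cG$ has unbounded expansion, take $\sigma=1/2$. This gives a gap of $1/(2r)$ and excludes a PTAS.
\end{proof}

\section{Hardness on non-brittle classes}\label{sec:brittle}

\subsection{Definition of brittle classes}

In a class of bounded expansion the useful routes are long. A small fraction of faulty edges can then destroy most of them, and we must work with the few that survive. The following definition describes the classes in which too few survive.

\begin{definition}\label{def:brittle}
Let $\alpha>0$. A random subgraph $H$ of $G$ \emph{$\alpha$-breaks} a routing $P$ \emph{at scale} $\Lambda$ if every $\Lambda$-degenerate graph $Y$ with $V(Y)\subseteq V(G)$ satisfies
\[
\EX\big|E\big(Y\cap\cl_\Lambda(H,P)\big)\big|\leq\Lambda^{1-\alpha}|V(Y)|.
\]
A class $\cG$ is \emph{brittle} if there is $\alpha\in(0,1)$ such that for every $\eta>0$ there is $\Lambda_0\geq2$ with the following property. Let $G\in\cG$ have edge weights $\omega$, let $\Lambda_1\geq\Lambda_0$, and let $P$ be a routing of congestion at most $\Lambda_1$. Then there is a random spanning subgraph $H$ that always satisfies $\omega(H)\geq(1-\eta)\omega(G)$ and that $\alpha$-breaks $P$ at scale $\Lambda$ for every power of two $\Lambda\geq\Lambda_1$.
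\end{definition}

The graph $Y$ need not be a subgraph of $G$. It may depend on the distribution of $H$, but not on its outcome. It will be important that one distribution works at all scales.

\subsection{Reduction}

To treat all scales together, we place one hard instance for each scale on the same graph. The following lemma shows that an algorithm for the combined instance solves one of the original problems. It is a standard combination of a hybrid argument with the minimax theorem, in the spirit of~\cite{Ko,Impagliazzo}, and is proved in Appendix~\ref{app:select}. This step is why Hypothesis~\ref{hyp:poly} concerns circuits and all large $N$.

\begin{lemma}\label{lem:select}
Let $\Pi_1,\dots,\Pi_q$ be promise problems, each on inputs of one fixed length at most $n$. Suppose that a circuit of size $z\geq1$ accepts every $q$-tuple of yes-instances and rejects every $q$-tuple of no-instances. Then some $\Pi_i$ is solved by a circuit of size $O(q^2nz)$.
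\end{lemma}

\begin{theorem}\label{thm:easy-brittle}
Assume Hypothesis~\ref{hyp:poly}. If $\cG$ is $\eta$-easy for every $\eta>0$, then $\cG$ is brittle.
\end{theorem}
\begin{proof}
Take $\beta,c$ from the hypothesis and put $\alpha=c/8$. For a power of two $\Lambda$, let
\[
t_\Lambda=\lceil\Lambda^{1-3\alpha}\rceil,\qquad g_\Lambda=\lceil\beta^{-1}\ln(4\Lambda)\rceil,\qquad d_\Lambda=200\sqrt{t_\Lambda\Lambda}.
\]
Note that $t_\Lambda^c\geq\Lambda^{5\alpha}$. Fix $\eta>0$, and let $a$ be the exponent from Definition~\ref{def:easy}. Choose $\Lambda_0\geq100$ so that, for every $\Lambda\geq\Lambda_0$, the hypothesis applies to $t=t_\Lambda$ and
\begin{equation}\label{eq:params}
64g_\Lambda\Lambda/t_\Lambda\leq\Lambda^{4\alpha},\qquad d_\Lambda+\Lambda2^{-t_\Lambda}\leq\Lambda^{1-\alpha}.
\end{equation}
Let $\zeta$ be the sum of $\Lambda^{-\alpha}$ over all powers of two $\Lambda\geq\Lambda_0$. By increasing $\Lambda_0$, we make $\zeta$ sufficiently small in terms of $a$.

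Let $G,\omega,\Lambda_1,P$ be as in Definition~\ref{def:brittle}. For $\Lambda>|V(G)|^2$ the required inequality holds for every $H$. We call the powers of two in $[\Lambda_1,|V(G)|^2]$ the \emph{scales}, and we may assume that there is at least one. Let $\chi=(\chi_\Lambda)$ consist of a $g_\Lambda$-allocation with indices in $[t_\Lambda]$ for each scale. A decoding set \emph{at scale $\Lambda$} is one for the data $P,t_\Lambda,\Lambda,\chi_\Lambda$.

\medskip\noindent\emph{Claim. For every $\chi$ there is a spanning subgraph $H_\chi$ with $\omega(H_\chi)\geq(1-\eta)\omega(G)$ that has no decoding set at any scale.}
\medskip

Suppose that this fails for some $\chi$. Let $\nu$ tend to infinity with all other data fixed, and put $m_\Lambda=\lceil\nu\Lambda^{-5\alpha}\rceil$. Let $\Pi_\Lambda$ be $\GapCSP_\beta$ with $t_\Lambda$ constraints and alphabet size $2^{m_\Lambda}$. For large $\nu$, the hypothesis says that no $\Pi_\Lambda$ has a circuit of size at most $2^\nu$.

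Given one instance of each $\Pi_\Lambda$, apply Lemma~\ref{lem:reduction} to each, with $C=\Lambda$. Take the product of the resulting CSPs: a label is a tuple of labels, and an edge is satisfied if it is satisfied in every factor. By~\eqref{eq:params}, the number of bits in a label is at most
\[
\sum_\Lambda\Lambda^{4\alpha}m_\Lambda+O(1)\leq\zeta\nu+O(1).
\]
If all inputs are yes-instances, then the product is satisfiable. Conversely, suppose that an assignment satisfies edges of weight at least $(1-\eta)\omega(G)$. These edges contain a decoding set at some scale, so the input of that scale is not a no-instance.

The algorithm of Definition~\ref{def:easy} therefore separates tuples of yes-instances from tuples of no-instances. Each input has length $O(2^{2\zeta\nu})$. Converting the reduction and the algorithm into a circuit and applying Lemma~\ref{lem:select}, we get a circuit of size $O(2^{a'\zeta\nu})$ for some $\Pi_\Lambda$, where $a'$ depends only on $a$. We may assume that $a'\zeta<1$, so this is a contradiction for large $\nu$. The claim follows.

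Now choose $\chi$ at random, each $\chi_\Lambda(v)$ consisting of $g_\Lambda$ independent uniform indices, and let $H=H_\chi$. Fix a scale $\Lambda$ and drop it from the subscripts of $t,g,d,\chi$. Let $Y$ be $\Lambda$-degenerate, and orient it with out-degrees at most $\Lambda$. Call $v\in V(Y)$ \emph{bad} if some set of at least $\beta t$ indices is avoided by $\chi(u)$ for $t$ out-neighbours $u$ of $v$. This has probability at most
\[
2^t\Lambda^t(1-\beta)^{gt}\leq2^{-t}.
\]
Let $Y'$ be obtained from $Y\cap\cl_\Lambda(H,P)$ by deleting the arcs that leave bad vertices.

Suppose that $Y'$ has a non-empty subgraph $J$ of minimum degree at least $d$. Its out-degrees are at most $\Lambda$ and average at least $d/2$. So at least a $d/(4\Lambda)$-fraction of its vertices have out-degree at least $d/4\geq5t$. Since $d/(4\Lambda)>8000t/d$, Lemma~\ref{lem:link} applies to one of them, which therefore has $t$ pairwise linked out-neighbours. This vertex is not bad, so they form a decoding set. This contradicts the choice of $H_\chi$.

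Hence $Y'$ has at most $d|V(Y)|$ edges. The expected number of deleted arcs is at most $\Lambda2^{-t}|V(Y)|$. By~\eqref{eq:params}, $H$ $\alpha$-breaks $P$ at scale $\Lambda$.
\end{proof}

\section{Brittleness and fragility}\label{sec:fragile}

This section proves the following theorem, which uses no complexity assumption.

\begin{theorem}\label{thm:structure}
Every brittle class is fractionally-treewidth-fragile.
\end{theorem}

Fix a brittle class $\cG$ and its exponent $\alpha$. All constants below may depend on $\cG$. Given a weighting $w$ of $G$ and a graph $Y$ with $V(Y)\subseteq V(G)$, put
\[
\norm Y=\sum_{xy\in E(Y)}\min\{w(x),w(y)\}.
\]
If $Y$ is $d$-degenerate, then $\norm Y\leq d$: orient $Y$ with out-degrees at most $d$ and charge each arc to its tail.

\subsection{Bounded expansion}

\begin{lemma}\label{lem:expansion}
The class $\cG$ has bounded expansion.
\end{lemma}
\begin{proof}
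Given $r$, let $\eta=1/(2r)$, and take a power of two $\Lambda\geq\Lambda_0$ with $\Lambda^\alpha>4$. We show that $d_r=2\Lambda$ works. Otherwise some $G\in\cG$ contains an $r$-subdivision of a graph $Y$ as in Lemma~\ref{lem:bip}. Route each edge of $Y$ along the interior of its path. Give weight $1$ to the edges of the subdivision and $0$ to all others. Every $H$ with $\omega(H)\geq(1-\eta)\omega(G)$ contains at least half of the paths. So $Y\cap\cl_\Lambda(H,P)$ has at least $\Lambda|V(Y)|/4>\Lambda^{1-\alpha}|V(Y)|$ edges, contradicting brittleness.
\end{proof}

This lets us delete vertices instead of edges.

\begin{lemma}\label{lem:vertex}
For every $\eta>0$ there is $\Lambda(\eta)\geq2$ with the following property. Let $w$ be a weighting of $G\in\cG$, let $\Lambda_1\geq\Lambda(\eta)$, and let $P$ have congestion at most $\Lambda_1$. Then there is a random set $X$, always of weight at most $\eta$, such that $G-X$ $\alpha$-breaks $P$ at scale $\Lambda$ for every power of two $\Lambda\geq\Lambda_1$. Moreover, for every such $\Lambda$ and every $\Lambda$-degenerate $Y$,
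\begin{equation}\label{eq:weighted}
\EX\norm{Y\cap\cl_\Lambda(G-X,P)}\leq\Lambda^{1-\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Orient $G$ with out-degrees at most $d_1$, and give each arc the weight of its tail. The total weight is at most $d_1$. Apply brittleness with $\eta/d_1$, and let $X$ consist of the tails of the arcs missing from $H$. Then $w(X)\leq\eta$ and $G-X\subseteq H$. For~\eqref{eq:weighted}, apply the defining inequality to the subgraph of $Y$ induced by $\{v\mid w(v)>\lambda\}$ and integrate over $\lambda>0$.
\end{proof}

\subsection{Disjoint paths}

Bounded expansion implies that $G^{r,M}$ is sparse for large $M$, but with a bound that grows with $r$. We show that after a cheap deletion a single bound covers all $r$.

Take $b_r$ from (F1). Put $B_r=b_1+\dots+b_r$ and $M_r=(B_r+1)^r$, and define
\[
\Gamma(H)=\bigcup_{r\geq1}H^{r,M_r}.
\]

\begin{lemma}\label{lem:gamma}
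For every $\eps>0$ there is $D$ such that, for every weighting of a graph $G\in\cG$, some set $X$ of weight at most $\eps$ satisfies $\norm{\Gamma(G-X)}\leq D$.
\end{lemma}
\begin{proof}
We first check that $G^{r,M_r}$ is $b_r$-degenerate. Use the order from (F1), and let $y\prec x$ be adjacent in $G^{r,M_r}$. It suffices to show that $y\in\WR_r(x)$, which is clear if $xy\in E(G)$. Otherwise, consider the $M_r>b_r$ paths between $x$ and $y$. The earliest vertex of each belongs to $\WR_r(x)$. As the interiors are disjoint, for one of the paths this vertex is $y$.

Let $q=\lceil2/\alpha\rceil$, and fix a power of two $\Lambda_1\geq\Lambda(\eps/q)$. Let $X'$ be the random set from Lemma~\ref{lem:vertex} for $\eta=\eps/q$ and the empty routing. For a pair $e$, let $\pi(e)$ be the probability that $e$ is an edge of $\Gamma(G-X')$. For a power of two $\Lambda\geq\Lambda_1$, let $Y_\Lambda$ be the graph of pairs with $\pi(e)>2\Lambda^{-\alpha}$. We claim that
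\begin{equation}\label{eq:popular}
\norm{Y_\Lambda}\leq3\Lambda.
\end{equation}

Let $F$ be the union of the graphs $G^{r,M_r}$ with $B_r\leq\Lambda$. Then $\norm F\leq\Lambda$. An edge of $\Gamma(G-X')$ outside $F$ lies in $(G-X')^{r,M_r}$ for some $r$ with $B_r>\Lambda$. By Observation~\ref{obs:closure}(a), it lies in $\cl_\Lambda(G-X')$. If $Y_\Lambda-E(F)$ were not $2\Lambda$-degenerate, Lemma~\ref{lem:bip} would give a $\Lambda$-degenerate subgraph $Y$ of it with
\[
\EX\big|E\big(Y\cap\cl_\Lambda(G-X')\big)\big|>2\Lambda^{-\alpha}\cdot\Lambda|V(Y)|/2=\Lambda^{1-\alpha}|V(Y)|.
\]
This is impossible, and~\eqref{eq:popular} follows.

Let $X$ be the union of $q$ independent copies of $X'$. Its weight is at most $\eps$. A pair $e$ is an edge of $\Gamma(G-X)$ with probability at most $\pi(e)^q$. Group the pairs with $\pi(e)>0$ by the first graph $Y_\Lambda$ that contains them. Summing over powers of two, we get
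\[
\EX\norm{\Gamma(G-X)}\leq\norm{Y_{\Lambda_1}}+\sum_{\Lambda\geq\Lambda_1}\norm{Y_{2\Lambda}}\,(2\Lambda^{-\alpha})^q\leq3\Lambda_1+12\cdot2^q.
\]
Let $D$ be the right-hand side, and take an outcome that does not exceed the expectation.
\end{proof}

A path is \emph{$L$-light} if each inner vertex is lighter than both ends by a factor of at least $L$. In particular, every edge is $L$-light. Short light paths can be cut cheaply unless there are many of them.

\begin{lemma}\label{lem:light}
For all $r,M$ and $\eps>0$ there is $L\geq1$ with the following property. Let $w$ be a weighting of $G\in\cG$, and let $H$ be a subgraph of $G$. Then there is a set $X$ of weight at most $\eps$ such that the ends of every $L$-light path of length between $1$ and $r$ in $H-X$ are adjacent in $H^{r,M}$.
\end{lemma}
\begin{proof}
Take a maximal family of $L$-light paths in $H$ of length between $2$ and $r$, with pairwise disjoint interiors and with at most $M$ paths for each pair of ends. Let $X$ be the union of the interiors. By maximality, the ends of any such path in $H-X$ are already joined by $M$ paths of the family. It remains to bound $w(X)$.

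Let $Y$ be the graph of pairs of ends that occur in the family, and select one path for each pair. Take a $\frac12$-random set $U$ of vertices. Keep a pair if both ends of its path lie in $U$ and no inner vertex does. Each pair is kept with probability at least $2^{-r-1}$. The kept pairs form a graph with an $r$-subdivision in $G$, which is therefore $d_r$-degenerate. Hence $\norm Y\leq2^{r+1}d_r$. It follows that $w(X)\leq Mr\norm Y/L\leq\eps$ when $L\geq2^{r+1}d_rMr/\eps$.
\end{proof}

\subsection{Comparable weights}

We next deal with vertices of comparable weight. Here we use routings of large congestion.

\begin{lemma}\label{lem:flat}
For all $\eps>0$ and $\Delta,Q\geq1$ there are integers $s,\Lambda^*$ with the following property. Let $w$ be a weighting of $G\in\cG$. Let $K$ be any graph with $V(K)\subseteq V(G)$ and maximum degree at most $\Delta$, such that weights within a component of $K$ differ by a factor of at most $Q$. Then there is a set $X$ of weight at most $2\eps$ such that every component of
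\[
K_X=K\cap\cl_{\Lambda^*}(G-X)
\]
has at most $s$ vertices.
\end{lemma}
\begin{proof}
Note that $K_{X'}\subseteq K_X-X'$ whenever $X\subseteq X'$. Choose $n\geq1$ with $(\Delta+1)^{(1-\alpha/2)^n}<1+\eps$, and let $\eta=\eps/(2n)$. For $i=0,\dots,n$ we find a set $X_i$ of weight at most $2i\eta$ and a radius $\ell_i\geq1$ such that every ball of radius $\ell_i$ in $K_{X_i}$ has at most
\[
C_i=(\Delta+1)^{(1-\alpha/2)^i\ell_i}
\]
vertices. The radii will not depend on $G,w,K$ or $\Lambda^*$. We start with $X_0=\emptyset$ and $\ell_0=1$.

Suppose that $X_i$, $\ell=\ell_i$ and $C=C_i>1$ are given. Balls of radius $j\ell$ in $K_{X_i}$ have at most $C^j$ vertices. For an integer $h\geq1$, let $\Lambda$ be the least power of two with $\Lambda\geq(h+1)C^{h+1}$. Choose $h$ so large that
\begin{equation}\label{eq:h}
\Lambda\geq\Lambda(\eta)\qquad\text{and}\qquad1+2Q\Lambda^{1-\alpha}/\eta\leq C^{(1-\alpha/2)h}.
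\end{equation}
Put $\ell_{i+1}=h\ell$. Our only demand on $\Lambda^*$ is that $\Lambda^*\geq h\ell\Lambda$ in each of the $n$ steps. It can therefore be fixed in advance.

Let $\delta$ denote distance in $K_{X_i}$, and let $Y$ be the graph of pairs at distance at most $h\ell$. Its degrees are at most $C^h\leq\Lambda$. For $xy\in E(Y)$ let
\[
P(xy)=\{v\mid\delta(x,v)+\delta(v,y)\leq h\ell\},
\]
and let all other sets be empty. If $v\in P(xy)$ and $j=\lceil\delta(x,v)/\ell\rceil$, then $0\leq j\leq h$, the vertex $x$ is within distance $j\ell$ of $v$, and $y$ is within distance $(h+1-j)\ell$ of $v$. So the congestion is at most $(h+1)C^{h+1}\leq\Lambda$.

By Lemma~\ref{lem:vertex}, some set $X'$ of weight at most $\eta$ satisfies $\norm{Y'}\leq\Lambda^{1-\alpha}$, where $Y'=Y\cap\cl_\Lambda(G-X',P)$. An $x$--$y$ path of length at most $h\ell$ in $K_{X_i\cup X'}$ has its vertices in $P(xy)$ and its edges in $\cl_{\Lambda^*}(G-X')$. By Observation~\ref{obs:closure}(b), its ends are adjacent in $Y'$. Weights at the ends of an edge of $Y'$ differ by a factor of at most $Q$, so
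\[
\sum_xw(x)\deg_{Y'}(x)\leq2Q\Lambda^{1-\alpha}.
\]
The vertices of degree above $2Q\Lambda^{1-\alpha}/\eta$ in $Y'$ thus have total weight at most $\eta$. Add them and $X'$ to $X_i$ to obtain $X_{i+1}$. By~\eqref{eq:h}, balls of radius $h\ell$ in $K_{X_{i+1}}$ have at most $C_{i+1}$ vertices.

We finish by the usual ball growing~\cite{Awerbuch}. Since $C_n<(1+\eps)^{\ell_n}$, there is $j$ with $QC_n^j<(1+\eps)^{j\ell_n}$. Let $s=\lceil C_n^j\rceil$. Pick a vertex $x$ of $K_{X_n}$, and let $N_\rho$ be the ball of radius $\rho$ around it. We have $w(N_{j\ell_n})\leq QC_n^j\,w(x)$, so some $\rho<j\ell_n$ satisfies $w(N_{\rho+1})\leq(1+\eps)w(N_\rho)$. Mark $N_{\rho+1}\setminus N_\rho$, remove $N_{\rho+1}$, and repeat in the remaining induced subgraph. The marked vertices have total weight at most $\eps$, and they separate sets of size at most $s$. Let $X$ consist of $X_n$ and the marked vertices.
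\end{proof}

\subsection{Treewidth}

The last ingredient turns a bound on strong reachability at one large radius into a bound on treewidth.

\begin{lemma}\label{lem:local}
Let $k\geq1$, $\eps>0$ and $r=2^{\lceil k/\eps\rceil}$. Let $H$ be a graph with non-negative vertex weights of total at most $1$, and with an order such that $|\SR_r(x)|\leq k$ for all $x$. Then $\tw(H-X)\leq k$ for some set $X$ of weight at most $\eps$.
\end{lemma}
\begin{proof}
All sets $\SR$ in this proof are taken in $H$. For each $x$, at most $k$ of the radii $\rho\in\{1,2,4,\dots,r/2\}$ satisfy $\SR_\rho(x)\neq\SR_{2\rho}(x)$. So for one of these radii, the set $X$ of vertices $x$ with this property has weight at most $\eps$.

Consider a path in $H-X$ from $x$ to $u\prec x$ whose inner vertices all come after $x$. By (F2), it is enough to show that $u\in\SR_\rho(x)$. We use induction on the length; the case of an edge is clear. Otherwise let $z$ be the earliest inner vertex. The induction hypothesis, applied to the two subpaths starting at $z$, gives $x,u\in\SR_\rho(z)$. Joining the two witnessing paths at $z$ shows that $u\in\SR_{2\rho}(x)$. This set equals $\SR_\rho(x)$, because $x\notin X$.
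\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix $\eps\in(0,1)$. We show that every weighting of a graph in $\cG$ has a set of weight at most $9\eps$ whose deletion leaves treewidth bounded in terms of $\eps$.

\medskip\noindent\emph{Constants.}
Take $D$ from Lemma~\ref{lem:gamma}, and put $n=\lceil D/\eps\rceil$ and $q=\lceil1/\eps\rceil$. For a real $R\geq2$, define the following in turn.
\begin{itemize}
\item Let $\Delta=2RD/\eps$ and $Q=R^q$. Take $s,\Lambda^*$ from Lemma~\ref{lem:flat}.
\item Let $k=ns$, $r=2^{\lceil k/\eps\rceil}$ and $M=\max\{M_r,(\Lambda^*)^r\}$. Take $L$ from Lemma~\ref{lem:light}.
\item Let $R^+=2LQ$.
\end{itemize}
Set $R_0=2$ and $R_{i+1}=R_i^+$. We will use these constants for one $R\in\{R_0,\dots,R_{n-1}\}$, so $k$ is bounded in terms of $\eps$.

\medskip\noindent\emph{Deletions.}
Let $w$ be a weighting of $G\in\cG$. Order the vertices by non-increasing weight. The \emph{ratio} of a pair is its larger weight divided by its smaller weight. We choose seven sets, each of weight at most $\eps$ except for $X_6$.
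\begin{enumerate}
\item Let $X_1$ be given by Lemma~\ref{lem:gamma}. Put $\Gamma=\Gamma(G-X_1)$, so that $\norm\Gamma\leq D$.
\item Let $X_2$ be the set of vertices with more than $n$ earlier neighbours in $\Gamma$. Then $w(X_2)\leq\norm\Gamma/n\leq\eps$.
\item Choose $R\in\{R_0,\dots,R_{n-1}\}$ such that the edges of $\Gamma$ with ratio in $(R,R^+]$ contribute at most $D/n\leq\eps$ to $\norm\Gamma$. Let $X_3$ be the set of their lighter ends. Call a pair \emph{flat} if its ratio is at most $R$, and \emph{steep} if it exceeds $R^+$.
\item Let $X_4$ be the set of vertices on more than $\Delta$ flat edges of $\Gamma$. Then $w(X_4)\leq(1+R)D/\Delta\leq\eps$.
\item Partition the vertices by the residue of $\lfloor\log_Rw(v)\rfloor$ modulo $q$. Let $X_5$ be the lightest of the $q$ parts.
\item Let $K$ be the spanning subgraph of $\Gamma-(X_1\cup\dots\cup X_5)$ formed by its flat edges. Its degrees are at most $\Delta$. Along a flat edge, $\lfloor\log_Rw\rfloor$ changes by at most one. By the choice of $X_5$, weights in a component of $K$ therefore differ by a factor of at most $Q$. Let $X_6$, of weight at most $2\eps$, be given by Lemma~\ref{lem:flat}.
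\item Put $H=G-(X_1\cup\dots\cup X_6)$. Let $X_7$ be given by Lemma~\ref{lem:light}.
\end{enumerate}
Let $\Phi=H^{r,M}$. By the choice of $M$ and Observation~\ref{obs:closure}(a), $\Phi$ is a subgraph of both $\Gamma$ and $\cl_{\Lambda^*}(G-X_6)$. Hence:
\begin{itemize}
\item every edge of $\Phi$ is flat or steep;
\item the flat edges of $\Phi$ form components of at most $s$ vertices, within which weights differ by a factor of at most $Q$;
\item every vertex has at most $n$ earlier neighbours in $\Phi$.
\end{itemize}

\noindent\emph{Strong reachability.}
We claim that $|\SR_r(x)|\leq ns=k$ for every vertex $x$ of $H-X_7$, with reachability taken in $H-X_7$. Consider a path of length at most $r$ in this graph from $x$ to $u\prec x$, with all inner vertices after $x$. Then every vertex of the path other than $u$ has weight at most $w(x)\leq w(u)$.

Call a subsequence $x=y_0,y_1,\dots,y_m=u$ of the path \emph{admissible} if the subpath between any two consecutive terms is $L$-light. The full sequence is admissible. Take a shortest admissible one. By the choice of $X_7$, consecutive terms are adjacent in $\Phi$.

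Let $\mu$ be the least weight of a term. Let $y_i,\dots,y_j$ be a maximal run of terms joined by flat edges that contains a term of weight $\mu$. All weights in the run lie in $[\mu,Q\mu]$. If $i>0$, then $y_{i-1}y_i$ is steep. Its heavier end cannot be $y_i$, since $w(y_{i-1})\geq\mu$ and $R^+>Q$. The same applies at the other end of the run. Thus
\begin{equation}\label{eq:steep}
w(y_{i-1})>LQ\mu\quad\text{if }i>0,\qquad\qquad w(y_{j+1})>LQ\mu\quad\text{if }j<m.
\end{equation}

Suppose that $i>0$ and $j<m$. Every vertex of the path strictly between $y_{i-1}$ and $y_{j+1}$ either belongs to the run or is an inner vertex of an $L$-light subpath with an end in the run. So its weight is at most $Q\mu$. By~\eqref{eq:steep}, omitting the run leaves an admissible sequence, a contradiction.

The run therefore contains $x$ or $u$. In both cases $w(x)\leq Q\mu$, so all of $y_0,\dots,y_{m-1}$ have weight at most $Q\mu$. By~\eqref{eq:steep}, this forces $i=0$ and $j\geq m-1$. So $y_{m-1}$ is one of the at most $s$ vertices in the flat component of $x$, and $u$ is one of its at most $n$ earlier neighbours in $\Phi$. This proves the claim.

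By Lemma~\ref{lem:local}, deleting one more set of weight at most $\eps$ from $H-X_7$ leaves treewidth at most $k$. The total deleted weight is at most $9\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:mwz} shows that (1) implies (2), and (2) implies (3) because $\MaxSol_\cG$ contains $\MaxCSP_\cG$. Suppose that (1) fails. By Theorem~\ref{thm:structure}, $\cG$ is not brittle. By Theorem~\ref{thm:easy-brittle}, there is $\eta>0$ such that $\cG$ is not $\eta$-easy. This gives the last assertion of the theorem and shows that (3) fails.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:select}}\label{app:select}

\begin{proof}
We may assume that each $\Pi_i$ has both yes- and no-instances. For each $i$, consider the following finite game. One player picks a circuit $F$ of size at most $z$. The other picks a yes-instance $x$ and a no-instance $y$ of $\Pi_i$. The first player receives $F(x)-F(y)$.

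Suppose that every game has value below $1/q$. Draw pairs $(x_i,y_i)$ independently from optimal strategies of the second player. Feed $(x_1,\dots,x_q)$ to the given circuit, and replace $x_i$ by $y_i$ one coordinate at a time. Fixing the other coordinates leaves a circuit of size at most $z$. So each replacement lowers the acceptance probability by less than $1/q$. But the probability falls from $1$ to $0$, a contradiction.

By the minimax theorem, for some $i$ there is a distribution on circuits with $\EX F(x)\geq\EX F(y)+1/q$ for every yes-instance $x$ and no-instance $y$. By Hoeffding's inequality and a union bound, the average of some $O(q^2n)$ samples differs from $\EX F$ by less than $1/(2q)$ on all inputs. Comparing this average with a fixed threshold solves $\Pi_i$.
\end{proof}

\section{The hypotheses}\label{app:hyp}

\begin{proposition}\label{prop:necessary}
If PIH fails, then $\MaxCSP_\cG$ admits a PTAS for some class $\cG$ that is not fractionally-treewidth-fragile.
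\end{proposition}
\begin{proof}
Fix $\eps\in(0,1)$. Consider an instance on $K_n$ whose largest table entry is $F>0$, so that its optimum $\mathrm{opt}$ is at least $F$. Put $\theta=\eps F/n^2$. Go through all non-zero vectors of integers $k_e\in[0,n^2/\eps]$ indexed by the edges. For each, form the instance with $k_e$ copies of the constraint ``$f_e\geq k_e\theta$'', and run an algorithm for $\GapCSP_\eps$ with running time $f(t)N^{O(1)}$. Let $V$ be the largest accepted value of $\theta\sum_ek_e$.

Rounding down an optimal assignment shows that $V\geq(1-\eps)\mathrm{opt}$. An accepted instance is not a no-instance, so $\mathrm{opt}\geq(1-\eps)V$. The running time is a polynomial in the input size multiplied by some $f_\eps(n)$. Let $\cG$ consist of the graphs $K_n$ together with $\max_{2\leq j\leq n}f_{1/j}(n)$ isolated vertices, for $n\geq2$. On this class the algorithm runs in polynomial time for each $\eps=1/j$. The class contains arbitrarily large cliques, so it is not fractionally-treewidth-fragile.
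\end{proof}

\begin{proposition}\label{prop:planted}
Suppose that there are $\delta,\rho>0$ such that, for all large $n$, no circuit of size $n^{\rho\log n}$ distinguishes with advantage $1/3$ between $G(n,1/2)$ and $G(n,1/2)$ with a clique planted on $\lceil n^\delta\rceil$ random vertices. Then Hypothesis~\ref{hyp:poly} holds with $\beta=c=1/3$.
\end{proposition}
\begin{proof}
We use a graph product, as in~\cite{MRS}. Logarithms are binary. Fix a large $t$ and put $k=\lfloor\sqrt t\rfloor$. Given a large $N$, let $n$ be maximal with $n^\ell\leq N$, where $\ell=\lceil5\log n/(k-1)\rceil$. Then $\log N=O(\log^2n/k)$.

Split the vertices of an $n$-vertex graph into $k\ell$ nearly equal groups, and give $\ell$ groups to each of $k$ variables. A label picks one vertex from each group of its variable; unused labels satisfy no constraint. For each pair of variables, require all $\ell^2$ edges between the picked vertices. Repeat these constraints as evenly as possible to obtain exactly $t$ of them.

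With probability $1-o(1)$, a planted clique meets every group, and then the instance is satisfiable. In $G(n,1/2)$, the probability that some assignment satisfies at least half of the pairs is at most
\[
n^{k\ell}\,2^{k^2}\,2^{-\ell^2k(k-1)/4}\leq2^{k^2}n^{-k\ell/4}=o(1).
\]
If no assignment does, then every assignment violates at least $t/3$ constraints. A circuit of size $N^{t^{1/3}}$ for $\GapCSP_{1/3}$ would thus give a distinguisher of size $n^{O(t^{-1/6}\log n)}$. For large $t$ this contradicts the assumption.
\end{proof}

\end{document}
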